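\documentclass[aps,preprintnumbers,superscriptaddress]{revtex4}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Higher derivative corrections to the entropic force at all separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher derivative corrections to the entropic force on a heavy quark pair have so far been studied through numerical examples. In this paper, we prove a comparison theorem which orders the entropic forces of two holographic backgrounds at every separation $x$ of the stable string. For $R^2$ corrections, the force is shown to increase strictly with $\lambda_{GB}$ throughout the causality window. For quasi-topological corrections of any order with non-negative couplings, it obeys a sharp upper bound set by Einstein gravity. For the $R^4$ correction to the type IIB background, we obtain the change of the force in closed form. It changes sign exactly once, at $\pi Tx\approx0.82$, and the maximal separation grows with the correction, contrary to an earlier result. Also, we show that $\eta/s$ does not determine the direction in which the force changes.
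\end{abstract}

\maketitle

\section{Introduction}

The suppression of heavy quarkonia is an important probe of the quark-gluon plasma created at RHIC and LHC. It was first attributed to color screening \cite{MS}. Later, Kharzeev \cite{DEK} pointed out that the entropy $S$ of a heavy quark pair grows with the separation $x$, so that a plasma at temperature $T$ exerts a repulsive force
\begin{equation}
\mathcal F=T\frac{\partial S}{\partial x},\qquad S=-\frac{\partial F}{\partial T}\Big|_x,\label{def}
\end{equation}
where $F$ is the free energy of the pair. The role of this entropic force in quarkonium binding is discussed further in \cite{HS}.

At strong coupling, AdS/CFT gives $F$ as the energy of a string hanging in a black brane geometry \cite{JM,RTY}. Hashimoto and Kharzeev \cite{HK} used this to compute the entropic force in $\mathcal N=4$ SYM theory. The entropy at fixed separation was studied in several models by Ewerz, Kaczmarek and Samberg \cite{EKS}.

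Higher derivative corrections to $\mathcal F$ were considered by Zhang, Luo and Hou \cite{ZLH}. From plots at three values of each coupling, they concluded that the force increases with the Gauss-Bonnet (GB) coupling $\lambda_{GB}$, and that $R^4$ corrections enhance it and shorten the maximal separation. The two corrections would then be related to the viscosity ratio $\eta/s$ in opposite ways. However, the temperature derivative in \cite{ZLH} is taken at a fixed turning point of the string, whereas (\ref{def}) requires fixed $x$. In addition, the $R^4$ calculation omits the dilaton and uses a temperature different from the Hawking temperature. There are also related results on the free energy. Noronha and Dumitru \cite{ND} derived its leading thermal term at small $x$ in GB gravity. The dissociation length was studied numerically by Fadafan \cite{KBF} in cubic gravity and by Dorn and Otto \cite{DO} with $R^4$ corrections. To our knowledge, the effect of these corrections on the force has not been established at general separation.

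In this paper, we determine this effect analytically for a classical string. The main tool is a comparison theorem, which reduces an inequality between forces to a pointwise inequality between metrics. It proves the $R^2$ conclusion of \cite{ZLH} at finite coupling and at all separations, and it gives a bound valid to all orders in curvature. On the other hand, we find that the $R^4$ conclusion holds only below a definite distance and is reversed above it.

The paper is arranged as follows. In section II, we derive the force and the comparison theorem for a general background. In section III, we treat $R^2$ corrections. Quasi-topological corrections are studied in section IV and $R^4$ corrections in section V. The last section contains the conclusion.

\section{Entropic force in a general background}

Consider an asymptotically $AdS_5$ black brane with string frame metric
\begin{equation}
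ds^2=\ell^2\left(G_{tt}dt^2+G_{xx}d\vec x^2+G_{rr}dr^2\right),
\end{equation}
where $\ell$ is the AdS radius and $\sqrt\lambda=\ell^2/\alpha'$. We assume that $T$ is the only scale. Define
\begin{equation}
V=-G_{tt}G_{xx},\qquad d\rho=\sqrt{-G_{tt}G_{rr}}\,dr.
\end{equation}
In the backgrounds below, $V$ increases monotonically from zero at the horizon and behaves as $\rho^4$ at the boundary.

In the static gauge the Nambu-Goto lagrangian is $\mathcal L=\sqrt{V+\dot\rho^2}$, with $\dot\rho=d\rho/dx_1$. The quantity $p=V/\mathcal L$ is conserved, and $p^2=V(\rho_c)$ at the turning point $\rho_c$. Then
\begin{equation}
x=2p\int_{\rho_c}^\infty\frac{d\rho}{\sqrt{V(V-p^2)}},\qquad
F=\frac{\sqrt\lambda}{2\pi}\Big[px+2\int_{\rho_c}^{\Lambda}d\rho\sqrt{1-\frac{p^2}{V}}\Big]-F_0,
\end{equation}
where $\Lambda\to\infty$ is a cutoff and the subtraction $F_0$ is independent of $x$. The bracket is stationary in $p$ at fixed $x$, which gives the known relation $\partial F/\partial x=\sqrt\lambda\,p/2\pi$ \cite{BS}. Since $p/T^2$ depends only on $xT$, we have $T\partial_Tp=2p+x\partial_xp$, and so
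\begin{equation}
\mathcal F=-\frac{\sqrt\lambda}{2\pi x}\frac{\partial (x^2p)}{\partial x}.\label{Fp}
\end{equation}
In particular, $\mathcal F$ does not depend on the subtraction.

It is convenient to describe the background by
\begin{equation}
\tau=\frac1V,\qquad W(\tau)=\frac{d\rho}{dV^{1/4}},\qquad N(\tau)=-4D\ln W,\qquad D=\tau\frac{d}{d\tau},
\end{equation}
with $W(0)=1$. Writing $\tau_c=p^{-2}$ and $\tau=\tau_cy$, one finds
\begin{equation}
x=x_0\tau_c^{1/4}X,\qquad X(\tau_c)=\int_0^1W(\tau_cy)\,d\mu(y),\qquad
d\mu=\frac{dy}{2x_0\,y^{1/4}(1-y)^{1/2}},\label{xX}
\end{equation}
where $x_0=2\sqrt2\pi^{3/2}/\Gamma(1/4)^2\approx1.198$ makes $d\mu$ a probability measure. Let $\langle\cdots\rangle$ be the average with weight $Wd\mu/X$, and let $n=\langle N\rangle$. On functions of $\tau_c$, $D$ will mean $\tau_c\,d/d\tau_c$. Then
\begin{equation}
D\ln X=-\frac n4,\qquad D\ln x=\frac{1-n}{4},\qquad x^2p=x_0^2X^2,
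\end{equation}
and (\ref{Fp}) becomes
\begin{equation}
\mathcal F=\frac{\sqrt\lambda}{\pi\sqrt{\tau_c}}\,\frac{n}{1-n}.\label{Fn}
\end{equation}

The separation grows with $\tau_c$ up to the first point $\tau_*$ where $n=1$, and there it equals $x_{max}$. This is the stable branch \cite{ASS}, on which we always work. Close to $x_{max}$ it is only metastable. In Einstein gravity, for example, $\pi Tx_{max}\approx0.869$, while two straight strings have lower free energy for $\pi Tx\gtrsim0.754$ \cite{RTY,BKY}.

We now establish two general properties of (\ref{Fn}).

1. \emph{Growth with distance.} Suppose that for $0<\tau<\tau_*$
\begin{equation}
N>0,\qquad 0\le DN\le N,\qquad DN\ge N-\frac{11}{20}N^2.\label{C}
\end{equation}
Then $N<2$ in this range, and
\begin{equation}
\mathcal F=\sqrt\lambda\,T^4x^2\,\psi(xT),\qquad \psi\ \text{positive and strictly increasing}.\label{grow}
\end{equation}

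To prove this, integrate the derivative of $y^{j+3/4}(1-y)^{1/2}W(\tau_cy)$ over $[0,1]$. For $j=0,1$ this gives
\begin{equation}
3-5\langle y\rangle=\langle(1-y)N\rangle,\qquad 7\langle y\rangle-9\langle y^2\rangle=\langle y(1-y)N\rangle.
\end{equation}
Since $N$ is non-decreasing, Chebyshev's integral inequality gives $\langle(1-y)N\rangle\le n(1-\langle y\rangle)$. With $n<1$ it follows that $\langle y\rangle\ge1/2$. The second identity gives $\langle y^2\rangle\le\frac79\langle y\rangle$.

Next, $DN\le N$ means that $N/y$ is non-increasing. Hence $n\ge\langle y\rangle N(\tau_c)$, so $N(\tau_c)<2$. Moreover, $N/n-y/\langle y\rangle$ has zero mean and can change sign only from positive to negative, while $N/n+y/\langle y\rangle$ is increasing. Their product therefore has non-positive mean, that is,
\begin{equation}
\frac{\langle N^2\rangle}{n^2}\le\frac{\langle y^2\rangle}{\langle y\rangle^2}\le\frac{14}{9}.
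\end{equation}
Differentiating $n$ and using (\ref{C}), one gets
\begin{equation}
Dn=\langle DN\rangle-\frac14\langle N^2\rangle+\frac14n^2\ge n-\frac45\langle N^2\rangle+\frac14n^2\ge n-\frac{179}{180}n^2>n(1-n).
\end{equation}
Thus $n/[(1-n)\tau_c]$ is strictly increasing. By (\ref{xX}) and (\ref{Fn}), $\mathcal F/x^2$ is proportional to this quantity divided by $X^2$, and $X$ decreases. This proves (\ref{grow}).

2. \emph{Comparison theorem.} Take two backgrounds with the same $\lambda$, possibly at different temperatures, of which at least one obeys (\ref{C}). If $N_2>N_1$ for $0<\tau<\min(\tau_{*1},\tau_{*2})$, then
\begin{equation}
x_{max,2}<x_{max,1},\qquad \mathcal F_2(x)>\mathcal F_1(x)\quad\text{for all }0<x<x_{max,2}.\label{comp}
\end{equation}

For the proof, note that $w=W_2/W_1$ is strictly decreasing in this range and $w(0)=1$. We can write
\begin{equation}
\frac{X_2}{X_1}=\langle w\rangle_1=1+\int_0^{\tau_c}d\tau'\,w'(\tau')\,[1-\Pi(\tau',\tau_c)],
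\end{equation}
where
\begin{equation}
\Pi(\tau',\tau_c)=\frac{1}{2x_0\tau_c^{3/4}X_1(\tau_c)}\int_0^{\tau'}\frac{W_1(\tau)\,d\tau}{\tau^{1/4}(1-\tau/\tau_c)^{1/2}}
\end{equation}
is the probability that $\tau<\tau'$ in the first background. As $\tau_c$ grows, the last integral decreases, and $\tau_c^{3/4}X_1$ increases because $n_1<1$. So $\Pi$ decreases, and $X_2/X_1$ decreases with it. Therefore $n_2\ge n_1$ and $X_2<X_1$ at equal $\tau_c$. This implies $\tau_{*2}\le\tau_{*1}$ and $x_{max,2}<x_{max,1}$.

Now fix $x<x_{max,2}$. Its turning points in the two backgrounds satisfy $\tau_{c1}<\tau_{c2}<\tau_{*2}$. At each of these two values, (\ref{Fn}) gives $\mathcal F_2\ge\mathcal F_1$. By (\ref{grow}), at least one of the two forces increases strictly between them. Hence $\mathcal F_2(\tau_{c2})>\mathcal F_1(\tau_{c1})$, which completes the proof.

For Einstein gravity, denoted by a subscript $E$, one has $V=\rho^4-m$ with $m=(\pi T)^4$, and
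\begin{equation}
W_E=(1+m\tau)^{-3/4},\qquad N_E=3u,\qquad u=\frac{m\tau}{1+m\tau}.\label{E}
\end{equation}
As $DN_E=N_E-N_E^2/3$, this background obeys (\ref{C}) and can always serve as the reference.

\section{$R^2$ corrections}

The action of GB gravity is
\begin{equation}
I=\frac{1}{16\pi G_5}\int d^5x\sqrt{-g}\Big[R+\frac{12}{L^2}+\frac{\lambda_{GB}}{2}L^2\big(R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\big)\Big].
\end{equation}
Boundary causality requires $-7/36\le\lambda_{GB}\le9/100$, and the viscosity is given by $4\pi\eta/s=1-4\lambda_{GB}$ \cite{BLM,BM}. The black brane is \cite{Cai}
\begin{equation}
ds^2=-a^2\frac{r^2}{L^2}f\,dt^2+\frac{r^2}{L^2}d\vec x^2+\frac{L^2dr^2}{r^2f},\qquad T=\frac{ar_h}{\pi L^2},\label{metric}
\end{equation}
with
\begin{equation}
1-f+\lambda_{GB}f^2=\frac{r_h^4}{r^4},\qquad \frac1{a^2}=f_\infty=\frac{2}{1+\sqrt{1-4\lambda_{GB}}}.
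\end{equation}
Here $f$ runs from $0$ at the horizon to $f_\infty$ at the boundary. Across the window, $f_\infty$ increases from $6/7$ to $10/9$. The AdS radius is $\ell=aL$, and
\begin{equation}
\rho=\frac{r}{aL^2},\qquad V=\rho^4\frac{f}{f_\infty},\qquad\rho_h=f_\infty\pi T.\label{rho}
\end{equation}

Introduce
\begin{equation}
\sigma=f_\infty^3(\pi T)^4\tau=\frac1f-1+\lambda_{GB}f,\qquad
\xi=\frac{1-f+\lambda_{GB}f^2}{1-\lambda_{GB}f^2},\qquad
\varepsilon=\frac{2\lambda_{GB}(1-\lambda_{GB}f^2)}{(1-2\lambda_{GB}f)^2}.
\end{equation}
Then $0<\xi<1$, $W=(f_\infty/f)^{1/4}(1-\xi)$ and $D=-\xi f\,d/df$. Differentiation gives
\begin{equation}
D\xi=\xi(1-\xi)[1-\varepsilon\xi(1-\xi)],\qquad D\varepsilon=-\varepsilon^2\xi(1-\xi^2).
\end{equation}
So $\varepsilon$ varies monotonically from $(1-4\lambda_{GB})^{-1/2}-1$ at the boundary to $2\lambda_{GB}$ at the horizon. It has the sign of $\lambda_{GB}$, and $-7/18\le\varepsilon\le1/4$. One also finds
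\begin{equation}
N=3\xi-4\varepsilon\xi^2(1-\xi),\qquad DN=\xi(1-\xi)Q,\qquad N-DN=\xi^2Y,\label{NGB}
\end{equation}
with
\begin{align}
Q&=3-\varepsilon\xi(11-15\xi)+4\varepsilon^2\xi^2(1-\xi)(3-2\xi),\\
Y&=3+\varepsilon(1-\xi)(7-15\xi)-4\varepsilon^2\xi(1-\xi)^2(3-2\xi).
\end{align}

We first verify (\ref{C}). Clearly $N>0$, and $Q>0$ because $-4\le\xi(11-15\xi)\le121/60$. From $-16/15\le(1-\xi)(7-15\xi)\le7$ and $\xi(1-\xi)^2\le4/27$, one gets
\begin{equation}
Y\ge3-\frac{49}{18}-\frac{196}{729}>0.
\end{equation}
Finally, $N^2/\xi^2\ge9-24\varepsilon\xi(1-\xi)$, so that
\begin{equation}
\frac{11}{20}\frac{N^2}{\xi^2}-Y\ge\frac{39}{20}-\varepsilon(1-\xi)\Big(7-\frac95\xi\Big)\ge\frac{39}{20}-\frac74>0.
\end{equation}
Thus (\ref{grow}) holds for every allowed $\lambda_{GB}$, and $N<2$ on the stable branch.

The next step is to vary the coupling. With $\Delta=1/f-\lambda_{GB}f=\sqrt{(1+\sigma)^2-4\lambda_{GB}}$, we have
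\begin{equation}
\xi=\frac{\sigma}{\Delta},\qquad 1+\varepsilon(1-\xi)^2=\frac{1+\sigma}{\Delta}.
\end{equation}
At fixed $\sigma$, the logarithmic derivative of either quantity with respect to $\lambda_{GB}$ is $2/\Delta^2=2(1-\xi)^2/(1-2\lambda_{GB}f)^2$. Inserting this into (\ref{NGB}) gives
\begin{equation}
\frac{\partial N}{\partial\lambda_{GB}}\Big|_\sigma=\frac{2\xi(1-\xi)P}{(1-2\lambda_{GB}f)^2},\qquad P=3-7\xi-4\varepsilon\xi(1-\xi)(3-2\xi).
\end{equation}

We let $T$ vary with the coupling so that $f_\infty T^4$ stays constant, which will give a stronger result than keeping $T$ fixed. Then $\sigma\propto f_\infty^2$ at fixed $\tau$. Using $d\ln f_\infty/d\lambda_{GB}=f_\infty^2/(2-f_\infty)$, one obtains
\begin{equation}
\frac{dN}{d\lambda_{GB}}=\frac{2f_\infty^2}{2-f_\infty}\,\xi(1-\xi)\,(Q+KP),\qquad K=\frac{2-f_\infty}{f_\infty^2(1-2\lambda_{GB}f)^2}.\label{dN}
\end{equation}
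This is positive wherever $N\le2$. To see it, we distinguish two cases.

1. If $\lambda_{GB}\le0$, then $N\ge3\xi$, so $\xi\le2/3$. It follows that $Q\ge3$ and $P\ge-5/3$. Also $K\le(2-f_\infty)/f_\infty^2\le14/9$. Hence $Q+KP\ge3-70/27>0$.

2. If $\lambda_{GB}>0$, then $N\ge3\xi-4/27$, so $\xi<11/15$. Also $K\le1/(2-f_\infty)\le9/8$. Only $P<0$ needs attention, and there $\varepsilon\le1/4$ gives
\begin{equation}
Q+KP\ge Q+\frac98P\ge\frac{51}{8}-14\xi+\frac{75}{8}\xi^2-\frac94\xi^3.
\end{equation}
The cubic decreases on $[0,1]$ and exceeds $1/4$ at $\xi=11/15$.

Now take two allowed couplings $\lambda_{GB,1}<\lambda_{GB,2}$, with temperatures $T_1=T$ and $T_2=(f_{\infty1}/f_{\infty2})^{1/4}T<T$. For $\tau<\tau_{*2}$ we have $N_2<2$. When the coupling is lowered, (\ref{dN}) shows that $N$ decreases, and so it stays below $2$. Hence $N_1<N_2$, and (\ref{comp}) gives $\mathcal F_2(x,T_2)>\mathcal F_1(x,T)$. On the other hand, (\ref{grow}) gives $\mathcal F_2(x,T)>(T/T_2)^4\mathcal F_2(x,T_2)$. Since $x_{max}\propto1/T$, at equal temperature we arrive at
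\begin{equation}
x_{max,2}<x_{max,1},\qquad \frac{\mathcal F_2(x,T)}{\mathcal F_1(x,T)}>\frac{f_{\infty2}}{f_{\infty1}}>1\quad\text{for all }0<x<x_{max,2}.\label{GB}
\end{equation}

Here $\ell^2/\alpha'$ is held fixed, as in \cite{ND}, so the vacuum potential is the same for both couplings. Holding $L^2/\alpha'$ fixed, as in \cite{ZLH}, multiplies each force by $1/f_\infty$, and by (\ref{GB}) the ratio still exceeds one. Therefore, in both conventions, \emph{the entropic force increases strictly with $\lambda_{GB}$ at every separation and throughout the causality window.} Within GB gravity, a smaller $\eta/s$ always comes with a larger force.

\section{Quasi-topological corrections}

In this section we include higher powers of the curvature. Quasi-topological theories were first constructed at cubic order \cite{QT}, and they exist at every order in five dimensions \cite{BCH}. Their black branes have the form (\ref{metric}), with $a^2=1/f_\infty$ and
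\begin{equation}
h(f)\equiv1-f+\sum_{k\ge2}\lambda_kf^k=\frac{r_h^4}{r^4},\qquad\lambda_2=\lambda_{GB}.
\end{equation}
We assume that $h(f_\infty)=0$ and $h'<0$ on $[0,f_\infty]$. The relations (\ref{rho}) remain valid.

Regard $g=f/f_\infty$ as a function of $z=\rho^{-4}$. It obeys $h(f_\infty g)=(f_\infty\pi T)^4z$, so $g''$ has the sign of $h''$, and
\begin{equation}
g'(0)=-m,\qquad m=\kappa(\pi T)^4,\qquad\kappa=\frac{f_\infty^3}{|h'(f_\infty)|}.
\end{equation}
In the quadratic and cubic theories, the central charge is $C_T\propto\ell^3|h'(f_\infty)|/G_5$ and the energy density is proportional to $\ell^3f_\infty^3T^4/G_5$ \cite{MPS}. There $\kappa$ is the energy density per unit $C_T$, relative to its Einstein value.

We compare with the Einstein brane (\ref{E}) that has the same $m$, and hence temperature $\kappa^{1/4}T$. From $\tau=z/g$ and $W=g^{3/4}/(g-zg')$, one finds
\begin{equation}
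\frac{W}{W_E}=\frac{(g+mz)^{3/4}}{g-zg'}.
\end{equation}
If $g''>0$, the numerator increases because $g'+m>0$. The denominator decreases, since its derivative is $-zg''$. Thus $N<N_E$, and (\ref{comp}) yields
\begin{equation}
\mathcal F(x,T)<\mathcal F_E(x,\kappa^{1/4}T),\qquad x_{max}(T)>x_{max,E}(\kappa^{1/4}T),\label{bound}
\end{equation}
where the first inequality holds wherever both sides are defined. \emph{This bound is valid to all orders in curvature and at finite couplings whenever $h''>0$ on $(0,f_\infty)$.} In particular, it holds when the $\lambda_k$ are non-negative and not all zero. If $h''<0$, both inequalities are reversed.

The bound is sharp. Near the boundary $N\simeq3m\tau$ and $\langle y\rangle\simeq3/5$, so (\ref{Fn}) gives
\begin{equation}
\mathcal F=\frac{9\,\Gamma(1/4)^4}{40}\sqrt\lambda\,\kappa\,T^4x^2\left[1+O(x^4T^4)\right],\label{short}
\end{equation}
and $\kappa$ in (\ref{bound}) cannot be replaced by a smaller constant. For GB gravity, (\ref{short}) agrees with the free energy of \cite{ND}. For $0<\lambda_{GB}\le9/100$, combining (\ref{GB}) with (\ref{bound}) gives the two-sided estimate
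\begin{equation}
f_\infty\mathcal F_E(x,T)<\mathcal F(x,T)<\mathcal F_E(x,\kappa^{1/4}T).
\end{equation}

We next compare at equal temperature and small couplings. Consider any perturbation of the Einstein brane,
\begin{equation}
V=r^4[1-u+\delta g(u)],\qquad -G_{tt}G_{rr}=1+\delta M(u),\qquad u=(\pi T/r)^4.
\end{equation}
At fixed $V$ the radius shifts by $\delta r=-r\,\delta g/4$. To first order and at fixed $\tau$, therefore,
\begin{equation}
\Phi\equiv\delta\ln W=\frac{\delta M}{2}+\Big(u\frac{d}{du}-\frac14\Big)\delta g,\qquad\delta N=-4u(1-u)\Phi'(u).\label{Phi}
\end{equation}

For the coupling $\lambda_k$ we take $\rho$ as the radial coordinate. Then $\delta M=0$, and $f_\infty=1+\lambda_k$ leads to $\delta g=\lambda_k[(1-u)^k-1-3u]$. This gives
\begin{equation}
\delta N=\lambda_k\,u(1-u)\left\{9-k(1-u)^{k-2}\left[(4k-1)u-3\right]\right\}.\label{dNk}
\end{equation}
The braces are smallest at $u=7/(4k-1)$, where they equal $9-4k[(4k-8)/(4k-1)]^{k-2}$, or $1$ if $k=2$. Direct evaluation shows that this is positive for $2\le k\le11$. Since $N/\tau$ is smooth in $\tau$ and in the couplings on the compact range $[0,\tau_{*E}]$, the inequality $N>N_E$ persists for sufficiently small positive $\lambda_k$. Thus the enhancement at all separations extends from $R^2$ to each order up to $R^{11}$, at small coupling.

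Also, in the cubic theory $4\pi\eta/s=1-4\lambda_2-324\lambda_3$ to first order \cite{MPS}. Take $\lambda_2>0$ small and $\lambda_3=-c\lambda_2$, with $0\le c\le1/30$. The braces in (\ref{dNk}) are at least $1$ for $k=2$ and at most $18$ for $k=3$. So $\delta N>0$, and the force is enhanced at every separation. But $\eta/s$ decreases for $c<1/81$ and increases for $c>1/81$. Hence the shift of $\eta/s$ does not determine even the sign of the shift of $\mathcal F$.

\section{$R^4$ corrections}

We now turn to type IIB string theory. To first order in $\gamma=\zeta(3)\lambda^{-3/2}/8$, the ten-dimensional Einstein frame metric and the dilaton are given by \cite{GKT,PT}
\begin{align}
G^{(E)}_{tt}&=-r^2(1-\omega)\Big[1-\gamma\Big(75\omega+\frac{1225}{16}\omega^2-\frac{695}{16}\omega^3\Big)\Big],\nonumber\\
G^{(E)}_{xx}&=r^2\Big[1-\frac{25}{16}\gamma(\omega^2+\omega^3)\Big],\nonumber\\
G^{(E)}_{rr}&=\frac{1}{r^2(1-\omega)}\Big[1+\gamma\Big(75\omega+\frac{1175}{16}\omega^2-\frac{4585}{16}\omega^3\Big)\Big],\nonumber\\
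\phi&=-\frac{45}{8}\gamma\Big(\omega+\frac{\omega^2}{2}+\frac{\omega^3}{3}\Big),
\end{align}
with $\omega=r_h^4/r^4$. The string sits at a point of $S^5$ and couples to $G=e^{\phi/2}G^{(E)}$. Regularity at the horizon gives $\pi T=r_h(1+15\gamma)$ \cite{GKT}, whereas \cite{ZLH} used $\pi T=r_h/(1-\gamma)$. In this theory $\eta/s$ increases with $\gamma$ \cite{BLS}.

Substituting $\omega=(1-60\gamma)u$, one finds
\begin{equation}
\delta g=\gamma\Big[60u-(1-u)\Big(\frac{645}{8}u+\frac{1295}{16}u^2-40u^3\Big)\Big],\qquad
\delta M=-\gamma\Big(\frac{45}{8}u+\frac{95}{16}u^2+245u^3\Big).
\end{equation}
By (\ref{Phi}),
\begin{equation}
\Phi=\frac{5\gamma}{64}\left(-234u-45u^2+2689u^3-1920u^4\right).
\end{equation}
As a check, $dV/d\rho=4\pi TG_{xx}$ at the horizon requires $\Phi(1)=-\delta\ln G_{xx}|_{r_h}$, and both sides equal $1225\gamma/32$. Since $\Phi$ is not monotonic, the comparison theorem does not cover the whole branch, and we compute the correction directly.

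Let $U$ be the value of $u$ at the turning point and write $u=Uv$. In the Einstein background, $W_E\,d\mu(y)=(1-U)^{3/4}(1-Uv)^{-1/2}d\mu(v)$. Therefore
\begin{equation}
X=(1-U)^{3/4}J,\qquad\pi Tx=x_0U^{1/4}(1-U)^{1/2}J,\qquad 1-n=\frac BJ,\qquad\langle\Phi\rangle=\frac{5\gamma}{64}\frac AJ.
\end{equation}
With $a_k=(1/2)_k/k!$, $\beta_k=(3/4)_k/(5/4)_k$ and $a_k=0$ for $k<0$, the three functions are
\begin{align}
J&=\sum_k\beta_ka_kU^k={}_2F_1\Big(\frac12,\frac34;\frac54;U\Big),\nonumber\\
B&=\sum_k\beta_k(a_k-3a_{k-1})U^k={}_2F_1\Big(-\frac12,\frac34;\frac14;U\Big),\nonumber\\
A&=\sum_k\beta_k(-234a_{k-1}-45a_{k-2}+2689a_{k-3}-1920a_{k-4})U^k.\label{series}
\end{align}
The last is a sum of four terms proportional to $U^j\,{}_2F_1(\frac12,j+\frac34;j+\frac54;U)$. The stable branch ends at the zero $U_*$ of $B$.

At fixed $p$ we have $\delta\ln x=\langle\Phi\rangle$. So at fixed $x$ we have $\delta p=2p\langle\Phi\rangle/(1-n)$, that is, $x^2\delta p=\frac{5\gamma}{32}x_0^2X^2A/B$. Inserting this into (\ref{Fp}) and using $D=U(1-U)\,d/dU$, one obtains the closed form
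\begin{equation}
\frac{\delta\mathcal F}{\mathcal F_E}=-\frac{5\gamma}{32}\frac{Z}{\chi B},\qquad Z=A'-A\Big(\frac{B'}{B}+\chi\Big),\label{R4}
\end{equation}
where primes denote $d/dU$ and
\begin{equation}
\chi=-(\ln X^2)'=\frac{n}{2U(1-U)}=\frac{3\langle v\rangle}{2(1-U)}.
\end{equation}
This is the first order correction to $\mathcal F/\sqrt\lambda$ at fixed $T$ and fixed $x<x_{max}$. At short distance it tends to $195\gamma/8$.

We now prove that $Z$ has exactly one zero. With rounded coefficients, the series read
\begin{align}
A&=-140.4U-75.6U^2+1018.276U^3-231.871U^4-9.354U^5+\sum_{k\ge6}A_kU^k,\nonumber\\
B&=1-1.5U-0.525U^2-0.32083U^3-0.23137U^4-0.18101U^5-\sum_{k\ge6}B_kU^k.\label{num}
\end{align}
For $k\ge6$, the sequences $a_k$ and $\beta_k$ decrease and $a_{k-3}\ge\frac56a_{k-4}$. The combination of $a$'s in $A_k$ thus lies between $2410a_{k-3}-1920a_{k-4}>0$ and $769a_{k-4}$. Also $B_k=\beta_ka_{k-1}(4k+1)/2k$ is decreasing. Hence
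\begin{equation}
0<A_k<84,\qquad 0<B_k<0.15\qquad(k\ge6).\label{tail}
\end{equation}

It follows from (\ref{num}) and (\ref{tail}) that $0.44<U_*<0.53$, that $A'''>0$ on the branch, and that
\begin{gather}
A(\tfrac14)>-24.84,\qquad -2<A'(\tfrac14)<-1,\qquad A''(\tfrac14)>1199,\qquad A(0.44)>1,\nonumber\\
B>0.19,\qquad|B'|<2.3,\qquad|B''|<3.2\qquad\text{for }U\le0.44.\label{est}
\end{gather}
We also need three facts about $\chi$. First, it is increasing, because $\langle v\rangle'$ is the covariance of the increasing functions $v$ and $v/[2(1-Uv)]$. Second, $J\le(1-U)^{-1/2}$ gives $n(0.44)<0.86$, so $\chi<1.8$ for $U\le0.44$. Third, $-B'/B\ge3/[2(1-U)]>\chi$, so the coefficient of $A$ in $Z$ is positive. There are now three ranges to consider.

1. For $0<U\le1/4$, the convex function $A'$ is negative at both ends. So $A'<0$ and $A<0$, which gives $Z<0$.

2. For $U\ge1/4$, the function $A$ is convex, and it has a single zero $U_0<0.44$. On $[U_0,U_*)$ we have $A\ge0$ and $A'>0$, which gives $Z>0$.

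3. On $[1/4,U_0]$, (\ref{est}) implies $-25<A\le0$, and
\begin{equation}
(BZ)'=B(A''-\chi A')-|A|\left(|B''|+\chi|B'|\right)+|A|B\chi'.
\end{equation}
Where $A'\le0$, we have $A''-\chi A'>1199$. Where $A'>0$, dropping positive terms in (\ref{num}) gives
\begin{equation}
A''-\chi A'\ge A''-1.8A'>101+6381U-8282U^2>1170.
\end{equation}
Thus $(BZ)'>0.19\times1170-25(3.2+1.8\times2.3)>0$, and $BZ$ is strictly increasing in this range.

This proves that the zero is unique. Summing the series gives $Z(0.29)\approx-8.4$ and $Z(0.30)\approx3.2$, and these two signs already follow from (\ref{num}) and (\ref{tail}). The corresponding values of $\pi Tx$ are $0.819$ and $0.824$. Therefore
\begin{equation}
\delta\mathcal F>0\quad\text{for }0<x<x_\times,\qquad\delta\mathcal F<0\quad\text{for }x_\times<x<x_{max},\qquad\pi Tx_\times\approx0.82.\label{sign}
\end{equation}

The maximal separation is stationary in $p$, so its relative shift is $\langle\Phi\rangle$ evaluated at $U_*$. This is positive because $U_*>U_0$. From (\ref{series}) one finds $U_*\approx0.5215$, $A(U_*)\approx33.8$ and $J(U_*)\approx1.234$, so that
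\begin{equation}
\pi Tx_{max}\approx0.869\,(1+2.14\,\gamma).\label{xmax}
\end{equation}
This shift has the opposite sign to that reported in \cite{ZLH}. It is in the same direction as the shift of the dissociation length found numerically in \cite{DO}, where the dilaton was not included.

Thus \emph{the $R^4$ correction enhances the entropic force below $x_\times$ and suppresses it above $x_\times$.} The enhancement covers the whole range in which the connected string has the lowest free energy, and the suppression occurs on the metastable part of the branch. Above $x_\times$, a larger $\eta/s$ comes with a smaller force, as it does for $R^2$ corrections.

It should be stressed that (\ref{R4}) is the effect of the corrected background on a classical string, which is the quantity considered in \cite{ZLH}. World-sheet fluctuations enter already at relative order $\lambda^{-1/2}$ \cite{DO2,ZHRY} and are not included. So (\ref{sign}) and (\ref{xmax}) do not give the complete finite coupling correction in $\mathcal N=4$ SYM theory.

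\section{Conclusion}

In this paper, we studied higher derivative corrections to the entropic force on the whole stable string branch. The comparison theorem (\ref{comp}) shows that two forces are ordered whenever the local functions $N$ of the two metrics are ordered, provided one of them obeys (\ref{C}). For $R^2$ corrections, this proves that the force increases and the maximal separation decreases with $\lambda_{GB}$ throughout the causality window. For quasi-topological corrections of any order, it gives the sharp bound (\ref{bound}). For $R^4$ corrections, the closed form (\ref{R4}) shows that the effect changes sign exactly once and that the maximal separation increases.

These results also clarify the role of the viscosity. The opposite dependence on $\eta/s$ for $R^2$ and $R^4$ corrections holds only for $x<x_\times$. In cubic gravity, both directions occur within a single family of theories. At short distance, the quasi-topological force is fixed by the energy density through $\kappa$.

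Finally, our analysis assumes a classical string and a plasma with no scale other than $T$. A chemical potential or a confinement scale would add further terms to (\ref{Fp}). It would be interesting to extend the comparison theorem to such backgrounds, and to find the sign of the world-sheet correction to the force.

\end{document}
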